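\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\LEw}{\mathbf{L}^{\!\Lambda}{\wedge}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\newcommand{\west}{\mathrm{west}}
\newcommand{\south}{\mathrm{south}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Ot}{\mathsf{O}}

\begin{document}

\title[Square R-Models and Undecidability of Representation]{Square Relational Models for the Lambek Calculus with Intersection: \\ Undecidability of Representation}
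\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which algebras for the Lambek calculus with intersection are isomorphic to algebras of binary relations, with divisions computed on the full square. For relativised divisions, and for square divisions without intersection, Andr\'eka and Mikul\'as (1994) gave finite axiomatisations. We show that in the remaining case representability of finite algebras is undecidable. It is $\Pi^0_1$-complete, already with one division. Hence no finite system of rules is strongly sound and complete for square models. The proof rests on the non-standard unit of Kuznetsov (2023), which, together with intersection, turns out to simulate the converse of a relation. On the positive side, one quasi-identity characterises the algebras having a representation whose loops all satisfy the same elements. In particular, all commutative algebras are representable.
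\end{abstract}

\maketitle

\section*{Introduction}

The {\em Lambek calculus}~\cite{Lambek1958} is the logic of an associative product and its two divisions. It was designed for describing syntax, but its formulae can also be read as binary relations. The product then becomes composition, the divisions become its residuals, and the meet operation $\wedge$ becomes intersection. Models of this kind are called {\em R-models.}

Divisions of relations can be computed in two ways. In a {\em relativised} R-model, all relations lie inside a fixed transitive relation, and the result of a division is cut down to it. In a {\em square} R-model, every pair of points is available. Square models are the usual ones in relation algebra. They correspond to the version of the calculus which admits empty antecedents. We denote this version, with meet, by $\LEw$.

Andr\'eka and Mikul\'as~\cite{AM1994} axiomatised, by finitely many axioms, the relativised semantics with meet and the square semantics without meet. These are representation theorems, so they give {\em strong} completeness, that is, completeness for derivability from hypotheses. For square models with meet, much less is known. Mikul\'as~\cite{MikSynthese,MikStudia} proved that $\LEw$ derives all valid sequents. He also gave a series of valid entailments as candidates for failure of strong completeness~\cite[Remark~5.3]{MikStudia}. Kuznetsov~\cite{Kuz2023} proved that the first of them is indeed not derivable. This does not tell us whether finitely many further rules would suffice, or whether representable algebras can be recognised at all. To our knowledge, both questions have remained open.

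We answer both in the negative. {\em No algorithm decides whether a finite algebra with product, meet, and division has a square representation.} Consequently, neither the representable algebras nor the quasivariety they generate can be finitely axiomatised, and there is no strongly sound and complete calculus with finitely many rules. Each of the three operations matters here. Strong completeness holds without meet~\cite{AM1994} and without product~\cite{Kuz2023}, and without divisions there is the representation theorem of Bredikhin and Schein~\cite{BS1978}.

Our starting point is the {\em non-standard unit} of~\cite{Kuz2023}. The unit of a family of relations need not be the diagonal, but in the presence of divisions it must contain the diagonal. Thus every point carries a loop labelled by the unit. Kuznetsov builds models as labelled graphs with such loops, and keeps the graphs antisymmetric, so that the loops do no harm. We use the same loops in the opposite way. When a point lies on a cycle, its loop records the label of the cycle, and this is enough to turn an edge around. So the converse operation, which is absent from the signature, can be simulated. With converse at hand, we force a representation to carry out a computation.

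Let us compare this with other undecidability results. Hirsch and Hodkinson~\cite{HH2001} proved that representability is undecidable for finite relation algebras. Hirsch and Jackson~\cite{HJ2012} did the same for lattice-ordered monoids and for J\'onsson's signature, which has meet and converse. Hirsch, Jackson, and \v{S}emrl~\cite{HJS2024} treated composition with complement, and with kernel operations. These results do not apply to our signature, which has no union, complement, converse, or diagonal. Non-finite axiomatisability is also known for meet and composition with the true diagonal~\cite{HM2007}, and for divisions with both meet and union~\cite{HM2011}.

We borrow two ideas from this line of work. As in~\cite{HH2001}, the rows and columns of a tiling are held together by one auxiliary point. As in~\cite{HJ2012}, the lack of union is met by using a deterministic tiling. The task of hiding a computation in a structure with few types of pairs also arises in Grohe's work on finite-variable logics~\cite{Grohe1997}. No theorem from these papers is used in our proofs.

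The article has five sections.
\begin{itemize}
\item Section~\ref{S:defs} contains the definitions, the main theorem, and its consequences for algebras and for calculi.
\item In Section~\ref{S:loops}, we show how loops reverse edges.
\item In Section~\ref{S:encoding}, we attach a system of inequalities to a Turing machine. If the machine halts, the system prevents representability.
\item In Section~\ref{S:undec}, we solve this system in a finite algebra of relations when the machine does not halt, and prove the main theorem.
\item Section~\ref{S:uniform} gives the positive result. We remove antisymmetry from Kuznetsov's construction and characterise the algebras which can be represented without distinguishing points by their loops.
\end{itemize}

\section{Residuated Algebras and Square R-Models}\label{S:defs}

\begin{defi}
A {\em residuated meet-monoid} is an algebra $(A;\cdot,\BS,\SL,\wedge,\One)$ in which $(A;\cdot,\One)$ is a monoid, $(A;\wedge)$ is a semilattice with order $\le$, and
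\[ b \le a \BS c \iff a \cdot b \le c \iff a \le c \SL b. \]
\end{defi}

The product in such an algebra is monotone. We often omit the dot, and let the product bind more tightly than $\wedge$. The main example is the set of all binary relations on a non-empty set $V$, with composition $\circ$ (read from left to right), intersection, the diagonal $\delta$, and the divisions
\begin{align*}
R \BS S &= \{ (y,z) \in V \times V \mid \forall x \, ((x,y) \in R \Rightarrow (x,z) \in S) \},\\
S \SL R &= \{ (x,y) \in V \times V \mid \forall z \, ((y,z) \in R \Rightarrow (x,z) \in S) \}.
\end{align*}

We shall also use Tarski's {\em relation algebras,} which have the Boolean operations, product, converse, and the unit $\One$. They are defined by finitely many identities. Divisions are term-definable in them, and make every relation algebra a residuated meet-monoid. Its greatest element is denoted by $\top$. Its least element $\Zero$ is a zero for the product.

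\begin{defi}
Let $\tau$ be a finite set of operations term-definable in relation algebras. A {\em square representation} of a $\tau$-algebra is an injective map from it to $\Pc(V \times V)$, for some $V \neq \varnothing$, which takes every operation of $\tau$ to the corresponding operation on relations.
\end{defi}

Nothing is required of operations outside $\tau$. In particular, for $\tau = \{\cdot,\BS,\SL,\wedge\}$ the unit of the algebra may be sent to a relation other than $\delta$. This is the non-standard unit of~\cite{Kuz2023}. The next definition keeps only what we need of it.

\begin{defi}
A {\em reflexive representation} of a residuated meet-monoid is an injective map $h$ from it to $\Pc(V \times V)$ such that
\[ h(ab) = h(a) \circ h(b), \qquad h(a \wedge b) = h(a) \cap h(b), \qquad \delta \subseteq h(\One). \]
\end{defi}

\begin{lem}\label{Lm:refl}
Suppose that any two distinct elements of a residuated meet-monoid $\Af$ are separated by a map to some $\Pc(V \times V)$ which preserves product, meet, and one of the divisions. Then $\Af$ has a reflexive representation.
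\end{lem}

\begin{proof}
We have $\One = \One \BS \One = \One \SL \One$. For any relation $R$, both $R \BS R$ and $R \SL R$ contain $\delta$. Hence each of the given maps sends $\One$ to a reflexive relation. Make their base sets disjoint, and let $h(a)$ be the union of the images of $a$.
\end{proof}

Now we state the main result. Turing machines are deterministic and start on a blank tape.

\begin{thm}\label{Th:main}
There is an algorithm which, given a Turing machine $\Md$, constructs a finite relation algebra $\Af_\Md$ with the following properties.
\begin{enumerate}
\item If $\Md$ does not halt, then $\Af_\Md$ has a square representation in the full signature of relation algebras.
\item If $\Md$ halts, then $\Af_\Md$ has no reflexive representation.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{S:loops}--\ref{S:undec}. Let us first draw the consequences.

\begin{cor}\label{Cor:undec}
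Let $\tau$ contain product, meet, and at least one division. Then the existence of a square representation of a finite $\tau$-algebra is $\Pi^0_1$-complete under many-one reductions. This holds, in particular, for $\{\cdot,\BS,\wedge\}$ and for $\{\cdot,\BS,\SL,\wedge\}$.
\end{cor}

\begin{proof}
By Theorem~\ref{Th:main} and Lemma~\ref{Lm:refl}, the $\tau$-reduct of $\Af_\Md$ is representable if and only if $\Md$ does not halt. For the upper bound, take one binary predicate for each element of the given algebra. A representation is then a model of a first-order sentence computed from the tables, and first-order satisfiability is $\Pi^0_1$.
\end{proof}

The same proof applies to $\{\cdot,\wedge,\One\}$, whether the unit is required to be the diagonal or only to contain it.

\begin{cor}\label{Cor:nfa}
Let $\tau$ be as in Corollary~\ref{Cor:undec}. No class of $\tau$-algebras between the square-representable ones and the quasivariety they generate is finitely axiomatisable.
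\end{cor}

\begin{proof}
Suppose that $\Kc$ is such a class. Membership of finite algebras in $\Kc$ is then decidable. If $\Md$ does not halt, the $\tau$-reduct of $\Af_\Md$ belongs to $\Kc$. Conversely, let this reduct belong to $\Kc$, and take elements $a \ne b$. The quasi-identity which says that the operation tables of the reduct imply $a = b$ fails in $\Kc$. Therefore it fails in some algebra of relations, which gives a homomorphism separating $a$ and $b$. By Lemma~\ref{Lm:refl} and Theorem~\ref{Th:main}, $\Md$ does not halt. Thus the halting problem would be decidable.
\end{proof}

Let us translate this into logic. Formulae are built from variables by $\cdot,\BS,\SL,\wedge$. A {\em square R-model} $v$ assigns relations on a non-empty set to variables, and thereby to formulae. A sequent $A_1,\ldots,A_n \to B$ is true in it if $v(A_1) \circ \ldots \circ v(A_n) \subseteq v(B)$, the empty composition being $\delta$. Truth under an assignment in a residuated meet-monoid is defined in the same way.

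By a {\em finite calculus} we mean a finite set of axiom and rule schemes, whose letters stand for arbitrary formulae or arbitrary sequences of formulae. It is {\em strongly sound and complete} if, for every set of sequents $\Hc$, it derives from $\Hc$ exactly the sequents true in all square R-models of $\Hc$.

\begin{cor}\label{Cor:calc}
No finite calculus is strongly sound and complete w.r.t.\ square R-models. In particular, finitely many additional rules cannot make $\LEw$ so.
\end{cor}

\begin{proof}
Suppose there is such a calculus. One can decide whether its schemes preserve truth in a given finite residuated meet-monoid, since a sequence of formulae contributes just the product of their values. If $\Md$ does not halt, the schemes preserve truth in $\Af_\Md$, by strong soundness.

Conversely, let them preserve truth in $\Af_\Md$. Take a variable $p_a$ for each element $a$. Let $\Hc$ consist of the sequents $p_a * p_b \to p_{a * b}$ and $p_{a * b} \to p_a * p_b$, for all elements $a,b$ and each of the four operations $*$. These sequents are true under the assignment $p_a \mapsto a$. So, for $a \not\le b$, the sequent $p_a \to p_b$ is not derivable from $\Hc$. By strong completeness, it fails in a square R-model $v$ of $\Hc$. The map $c \mapsto v(p_c)$ preserves the four operations and separates $a$ from $b$. By Lemma~\ref{Lm:refl} and Theorem~\ref{Th:main}, $\Md$ does not halt. Again we have decided the halting problem.
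\end{proof}

\section{The Non-Standard Unit: Loops and Converse}\label{S:loops}

Fix a reflexive representation $h$, and write $x \ar{a} y$ for $(x,y) \in h(a)$. Labels multiply along paths. Two labels of one edge may be intersected, and a label may be replaced by a greater one. An edge labelled $bc$ may be {\em split} into a path of two edges, labelled $b$ and $c$. Finally, every point has a loop labelled $\One$.

For elements $a,b,c$, put
\[ [b,a,c] = b \cdot (\One \wedge cab) \cdot c. \]

\begin{lem}\label{Lm:loop}
If $x \ar{a} y$ and $y \ar{bc} x$, then $y \ar{[b,a,c]} x$.
\end{lem}

\begin{proof}
Split the second edge as $y \ar{b} z \ar{c} x$. The cycle $z \ar{c} x \ar{a} y \ar{b} z$ gives $z \ar{cab} z$. Since also $z \ar{\One} z$, we have $z \ar{\One \wedge cab} z$. It remains to insert this loop into the path from $y$ to $x$.
\end{proof}

\begin{rem}
For $x = y$ and $a = \One$, this is the argument behind Mikul\'as' entailment, whose non-derivability is proved in~\cite[Section~4]{Kuz2023}. The general case carries the label $a$ from one edge to the {\em opposite} edge. Suppose, for example, that each pair $(x,y)$ is coded by a point $z$, that $b$ leads from $y$ to $z$, and that $c$ leads from $z$ to $x$. Then $[b,a,c]$ is precisely the converse of $a$. In Section~\ref{S:undec} we achieve this effect in two stages, while keeping the algebra finite.
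\end{rem}

\section{Encoding a Computation}\label{S:encoding}

We first write the run of $\Md$ as a two-dimensional recurrence, in the usual way. Let $\Gamma$ be the finite set of cell contents, a content being a tape letter, possibly marked with the state of the head. Let $\square$ be the blank and $\gamma_0$ the initial content of cell~$0$. One step of $\Md$ is given by a local rule $\varphi \colon \Gamma^3 \to \Gamma$, applied to each cell and its two neighbours. After $n$ steps, all cells outside $[-n,n]$ are blank. We may assume that a fixed content $\sharp \in \Gamma$ appears in the run if and only if $\Md$ halts.

Let $\Sigma$ be the disjoint union of $\Gamma$ and $\Gamma^2$, and let $\Lt,\Rt$ be new symbols. Define $f \colon (\Sigma \cup \{\Lt\}) \times (\Sigma \cup \{\Rt\}) \to \Sigma$ by $f(\Lt,\Rt) = \gamma_0$ and
\begin{align*}
f(a,b) &= (a,b), & f((a,b),(b',c)) &= \varphi(a,b,c),\\
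f(\Lt,b) &= (\square,b), & f(\Lt,(b,c)) &= \varphi(\square,b,c),\\
f(a,\Rt) &= (a,\square), & f((a,b),\Rt) &= \varphi(a,b,\square),
\end{align*}
for $a,b,b',c \in \Gamma$. In the remaining cases the value is $\square$. For $i,j \ge 1$, put
\[ T(0,j) = \Lt, \qquad T(i,0) = \Rt, \qquad T(i,j) = f(T(i-1,j),T(i,j-1)). \]
By induction on $n$, the antidiagonal $i+j = 2n+2$ lists the cells $-n,\ldots,n$ after $n$ steps. The next antidiagonal lists the pairs of adjacent cells among $-n-1,\ldots,n+1$ at the same moment. Hence $\sharp$ is a value of $T$ if and only if $\Md$ halts.

The system $\mathcal{S}_\Md$ has the unknowns $g,k,s,\bar s,e,b_1,c_1,b_2,c_2$, and $t_\sigma$ for $\sigma \in \Sigma \cup \{\Lt,\Rt\}$. For $\sigma \in \Sigma$, we use the abbreviations
\[ \west(\sigma) = \bar s\, t_\sigma, \quad \south(\sigma) = t_\sigma \bar s, \quad \west(\Lt) = t_\Lt, \quad \south(\Rt) = t_\Rt. \]
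The inequalities are as follows:
\begin{align}
& \One \le \top \cdot (gk \wedge t_\Lt \wedge t_\Rt) \cdot \top; \label{E:start}\\
& g \le sg, \qquad k \le ks; \label{E:chain}\\
& \top \le b_1 c_1, \qquad [b_1,s,c_1] \le e; \label{E:conv1}\\
& e \le b_2 c_2, \qquad e \wedge [b_2,s,c_2] \le \bar s; \label{E:conv2}\\
& gk \wedge \bar s\, t_\Rt \le t_\Rt, \qquad gk \wedge t_\Lt \bar s \le t_\Lt; \label{E:border}\\
& gk \wedge \west(\sigma) \wedge \south(\rho) \le t_{f(\sigma,\rho)}; \label{E:step}\\
& gk \wedge t_\sharp \le \Zero. \label{E:stop}
\end{align}
In~\eqref{E:step}, $\sigma$ ranges over $\Sigma \cup \{\Lt\}$ and $\rho$ over $\Sigma \cup \{\Rt\}$.

\begin{lem}\label{Lm:halt}
Let $\Md$ halt, and let $\mathcal{S}_\Md$ have a solution in a relation algebra with $\Zero \ne \One$. Then this algebra has no reflexive representation.
\end{lem}

\begin{proof}
Suppose that $h$ is one. We first claim that
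\begin{equation}\label{E:reverse}
\mbox{if } x \ar{s} y \mbox{ and } y \ar{\top} x, \mbox{ then } y \ar{\bar s} x.
\end{equation}
Indeed, \eqref{E:conv1} and Lemma~\ref{Lm:loop} give $y \ar{e} x$. Then \eqref{E:conv2} and the same lemma give $y \ar{\bar s} x$.

Take an arbitrary point $v$. By~\eqref{E:start}, its loop splits as
\[ v \ar{\top} x_1 \ar{g} w \ar{k} y_1 \ar{\top} v, \quad \mbox{where } x_1 \ar{t_\Lt} y_1 \mbox{ and } x_1 \ar{t_\Rt} y_1. \]
Using~\eqref{E:chain} repeatedly, we find points $x_2,x_3,\ldots$ and $y_2,y_3,\ldots$ such that
\[ x_i \ar{s} x_{i+1} \ar{g} w, \qquad w \ar{k} y_{j+1} \ar{s} y_j. \]
Each of these points lies on a cycle through $v$. So any two of them, and also $v$, are joined by $\top$-edges in both directions. By~\eqref{E:reverse}, we get $x_{i+1} \ar{\bar s} x_i$ and $y_j \ar{\bar s} y_{j+1}$. Moreover, $x_i \ar{gk} y_j$ for all $i,j \ge 1$.

By~\eqref{E:border} and induction, $x_i \ar{t_\Rt} y_1$ for all $i$, and $x_1 \ar{t_\Lt} y_j$ for all $j$. Next, we prove
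\[ x_i \ar{t_{T(i,j)}} y_j \]
by induction on $i+j$. The edge from $x_i$ to $y_j$ has the label $\west(T(i-1,j))$. For $i = 1$ we have just seen this, and for $i > 1$ we go through $x_{i-1}$. Likewise, it has the label $\south(T(i,j-1))$. Now~\eqref{E:step} applies.

Since $\Md$ halts, $T(i,j) = \sharp$ for some $i,j$. By~\eqref{E:stop}, $x_i \ar{\Zero} y_j$. The cycle through $v$ gives $v \ar{\Zero} v$. As $v$ was arbitrary, $\delta \subseteq h(\Zero)$, whence $h(\One) \subseteq h(\Zero) \circ h(\One) = h(\Zero)$. The opposite inclusion holds because $\Zero \le \One$. This contradicts injectivity.
\end{proof}

\section{Undecidability}\label{S:undec}

If $\Md$ does not halt, its run gives a solution of $\mathcal{S}_\Md$ in binary relations. The difficulty is to choose these relations so that they generate a {\em finite} algebra.

\begin{lem}\label{Lm:model}
There is an algorithm which, given any machine $\Md$, outputs a finite algebra $\Bf_\Md$ in the signature of relation algebras. If $\Md$ does not halt, then $\Bf_\Md$ has a square representation in the full signature, and $\mathcal{S}_\Md$ has a solution in $\Bf_\Md$.
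\end{lem}

We first derive the main theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Say that $\Md$ {\em passes} if $\Bf_\Md$ is a relation algebra with $\Zero \ne \One$ in which $\mathcal{S}_\Md$ has a solution. This property is decidable, and all non-halting machines pass. The halting problem is undecidable, so some halting machine $\Md_0$ also passes. Fix it once and for all. Put $\Af_\Md = \Bf_\Md$ if $\Md$ passes, and $\Af_\Md = \Bf_{\Md_0}$ otherwise. The first claim of the theorem follows from Lemma~\ref{Lm:model}, and the second from Lemma~\ref{Lm:halt}.
\end{proof}

For Lemma~\ref{Lm:model} we need a general way of constructing finite algebras of relations. Let a group $G$ act on non-empty countable sets $M,F_0,F_1,F_2$, with finitely many orbits on $M \times M$ and on each $F_a \times M$. We treat the sets $F_a$ as disjoint.

Let $U$ be the disjoint union of countably infinite sets $U_0,U_1,U_2$. Elements of $U_a$ are called {\em selectors of kind $a$.} Consider an array $\alpha$ which gives a value $\alpha(u,\nu) \in F_a$ for each $u \in U_a$ and $\nu \in \NN$. We require two properties.
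\begin{enumerate}
\item[(A1)] If $u \in U_a$ and $u' \in U_{a'}$ are distinct, then each pair from $F_a \times F_{a'}$ equals $(\alpha(u,\nu),\alpha(u',\nu))$ for infinitely many $\nu$.
\item[(A2)] If $\nu \ne \nu'$, then each pair from $F_a \times F_a$ equals $(\alpha(u,\nu),\alpha(u,\nu'))$ for infinitely many $u \in U_a$.
\end{enumerate}
Such an array exists. Choose its entries independently at random, using on each $F_a$ a distribution with full support. There are countably many requirements, and each holds with probability~$1$.

Let $W$ be the disjoint union of $M \times \NN$ and $U$. The sets $M \times \{\nu\}$ are called {\em layers.} We assign a {\em type} to every pair of points of $W$:
\begin{itemize}
\item the type of $((z,\nu),(z',\nu))$ is the orbit of $(z,z')$;
\item for $\nu \ne \nu'$, the type of $((z,\nu),(z',\nu'))$ is the pair of orbits $(Gz,Gz')$;
\item the type of $(u,(z,\nu))$, and also that of $((z,\nu),u)$, is the orbit of $(\alpha(u,\nu),z)$, together with the direction of the pair;
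\item the type of $(u,u')$ records the two kinds and whether $u = u'$.
\end{itemize}
Types from different clauses are regarded as different. There are finitely many types, and we identify each with the set of pairs having it.

\begin{lem}\label{Lm:layers}
The unions of types form a subalgebra of the relation algebra $\Pc(W \times W)$. Its tables can be computed from the following finite data:
\begin{enumerate}
\item[(i)] the lists of orbits on $M$, $M \times M$, and $F_a \times M$, with their projections to $M$ and, for $M \times M$, the converse operation and the diagonal orbits;
\item[(ii)] the triples of orbits of $(z,z')$, $(z',z'')$, $(z,z'')$, for $z,z',z'' \in M$;
\item[(iii)] the triples of orbits of $(\xi,z)$, $(z,z')$, $(\xi,z')$, for $\xi \in F_a$ and $z,z' \in M$.
\end{enumerate}
\end{lem}

\begin{proof}
The diagonal is a union of types, and the converse of a type is a type. For composition, fix a pair $(w,w')$. As $w''$ ranges over $W$, consider the set of pairs formed by the types of $(w,w'')$ and $(w'',w')$. We have to show that this set depends only on the type of $(w,w')$. Up to converse, there are four cases.

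\vskip 3pt
{\em Case 1:} $w = (z,\nu)$ and $w' = (z',\nu)$. The points of the same layer contribute the orbits of $(z,z'')$ and $(z'',z')$, for arbitrary $z''$. The other layers contribute $(Gz,Gz'')$ and $(Gz'',Gz')$, for arbitrary $z''$. By (A2), the selectors contribute the orbits of $(\xi,z)$ and $(\xi,z')$, for arbitrary $\xi$ of any kind. All three sets are unchanged when $(z,z')$ is moved by $G$.

\vskip 3pt
{\em Case 2:} $w = (z,\nu)$ and $w' = (z',\nu')$, where $\nu \ne \nu'$. Layer $\nu$ contributes the orbit of $(z,z'')$ together with $(Gz'',Gz')$, for arbitrary $z''$. Layer $\nu'$ is symmetric, and the other layers behave as in Case~1. By (A2), the selectors of kind $a$ contribute the orbits of $(\xi,z)$ and $(\xi',z')$, for arbitrary $\xi,\xi' \in F_a$. These sets depend only on $Gz$ and $Gz'$.

\vskip 3pt
{\em Case 3:} $w = u \in U_a$ and $w' = (z,\nu)$. Let $\xi = \alpha(u,\nu)$. Layer $\nu$ contributes the orbits of $(\xi,z'')$ and $(z'',z)$, for arbitrary $z''$. By (A1), the other layers contribute the orbit of $(\xi',z'')$ together with $(Gz'',Gz)$, for arbitrary $\xi' \in F_a$ and $z''$. The point $u$ contributes its diagonal type and the type of $(w,w')$. By (A2), the other selectors of kind $a'$ contribute the non-diagonal type with kinds $a,a'$ together with the orbit of $(\xi',z)$, for arbitrary $\xi' \in F_{a'}$. These sets depend only on the orbit of $(\xi,z)$.

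\vskip 3pt
{\em Case 4:} $w = u$ and $w' = u'$. By (A1), the layers contribute the orbits of $(\xi,z)$ and $(\xi',z)$, for arbitrary $z$ and arbitrary $\xi,\xi'$ of the respective kinds, subject only to $\xi = \xi'$ when $u = u'$. The selectors contribute all consistent patterns of kinds and equalities, because every $U_a$ is infinite.

\vskip 3pt
In each case the listed sets can be read off from (i)--(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:model}]
Assume that $\Md$ does not halt. We construct an algebra of relations, solve $\mathcal{S}_\Md$ in it, and then explain how to compute its tables.

\vskip 5pt
{\em Step 1: extending $T$ to the plane.} A {\em window} is a $2 \times 2$ block of symbols. The windows of $T$ are the blocks occupying positions $\{i-1,i\} \times \{j-1,j\}$. Call a window {\em regular} if its entries lie in $\Sigma - \{\sharp\}$ and its upper right entry is $f(\sigma,\rho)$, where $\sigma$ is the upper left entry and $\rho$ the lower right one.

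Enumerate the finitely many regular windows, and place the $n$-th of them ($n \ge 1$) at the positions $\{-3n,-3n+1\}^2$. Fill all positions of $\ZZ^2$ which are still empty with a new symbol $\Ot$. The extended function $T$ has the following properties.
\begin{enumerate}
\item[(T1)] If $T(i-1,j) = \Rt$, then $T(i,j) = \Rt$. If $T(i,j-1) = \Lt$, then $T(i,j) = \Lt$.
\item[(T2)] If $T(i-1,j) \in \Sigma \cup \{\Lt\}$ and $T(i,j-1) \in \Sigma \cup \{\Rt\}$, then $T(i,j) = f(T(i-1,j),T(i,j-1))$.
\item[(T3)] The symbol $\sharp$ does not occur.
\end{enumerate}
For (T2), notice that either $i,j \ge 1$, or the two given positions lie in the same inserted window.

The set of windows of $T$ can be computed from $\Md$. Indeed, those with $i,j \ge 2$ are regular, and all regular windows have been inserted. Those with $j = 1$ and $i \ge 1$ are read from the first row, which is obtained by iterating $\sigma \mapsto f(\sigma,\Rt)$ on a finite set. The case $i = 1$, $j \ge 1$ is symmetric. The remaining windows involve only $\Ot$, $\Lt$, $\Rt$, and the inserted blocks, and can be listed directly.

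\vskip 5pt
{\em Step 2: a homogeneous structure.} A {\em diagram} consists of two disjoint sets of vertices $P$ and $Q$, an irreflexive asymmetric relation on each of them, and a labelling $\ell \colon P \times Q \to \Sigma \cup \{\Lt,\Rt,\Ot\}$. Related pairs are called {\em arcs.} An arc leads from its tail to its head.

A {\em colouring} of a diagram is a map $\chi \colon P \cup Q \to \ZZ^2 \cup \{\infty\}$ satisfying the following conditions on vertices of finite colour:
\begin{itemize}
\item for $x,x' \in P$, there is an arc from $x$ to $x'$ iff $\chi(x') = \chi(x) + (1,0)$;
\item for $y,y' \in Q$, there is an arc from $y$ to $y'$ iff $\chi(y') = \chi(y) - (1,0)$;
\item for $x \in P$ and $y \in Q$ with $\chi(x) = (i,m)$ and $\chi(y) = (j,n)$, we have $\ell(x,y) = T(i+n,j+m)$.
\end{itemize}
Nothing is required of pairs involving the colour $\infty$.

Finite coloured diagrams have countably many isomorphism types and are closed under substructures. They amalgamate over any common part, including the empty one: a new pair with two finite colours gets the prescribed arcs or label, and any other new pair gets no arc, or the label $\Ot$. By Fra\"{\i}ss\'e's theorem~\cite[Section~7.1]{Hodges}, there is a countable coloured diagram $(D,\chi)$ which realises every one-vertex extension of each of its finite substructures. Any isomorphism between finite parts of two such structures extends to an isomorphism of the whole structures.

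Using vertices of colour $\infty$, we see that $D$ has the same extension property for uncoloured diagrams. So two finite tuples in $D$ are related by an automorphism if and only if they span isomorphic diagrams, with the isomorphism respecting the tuples.

Let $M$ be the set of arcs of $D$, and let $Y$ be the set of vertices of finite colour. The {\em pattern} of an arc in a set of vertices records whether the arc lies in $P$ or in $Q$, and which of its two ends belong to the set. We claim that {\em two arcs with the same pattern in $Y$ are related by an automorphism of $D$ which preserves $Y$.}

For $(p,q) \in \ZZ^2$, define $\chi'$ by adding $(p,q)$ to the finite colours in $P$ and subtracting $(q,p)$ from the finite colours in $Q$. This operation and its inverse preserve the three conditions on colourings. Hence $(D,\chi')$ also has the extension property. If arcs $z,z'$ have the same pattern, we can choose $(p,q)$ so that the $\chi'$-colours of the ends of $z$ are the $\chi$-colours of the ends of $z'$. The map taking $z$ to $z'$ then extends to an isomorphism from $(D,\chi')$ to $(D,\chi)$. This proves the claim.

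Choose a countable group $G$ of automorphisms of $D$ which contains one automorphism for each instance of the claim, and has the same orbits on $M^3$ as the full automorphism group. Put
\[ F_0 = \{ \gamma Y \mid \gamma \in G \}, \qquad F_1 = N, \qquad F_2 = M^2 - N, \]
where $N$ consists of the pairs of arcs $(z,z')$ such that the head of $z$ is the tail of $z'$. The orbits on $F_0 \times M$ are the eight patterns. There are finitely many orbits on $M^3$, hence also on $M^2$, $F_1 \times M$, and $F_2 \times M$. Thus Lemma~\ref{Lm:layers} gives a finite algebra of relations on $W$.

\vskip 5pt
{\em Step 3: solving the system.} For a $G$-invariant relation $R$ on $M$, let $\widehat R$ be the union of its copies in all layers. Put $s = \widehat N$ and $e = \widehat{M^2}$, and let $\bar s$ be the converse of $s$.

Consider pairs $(z,z')$, where $z = (x',x)$ is an arc in $P$ and $z' = (y,y')$ is an arc in $Q$. Among such pairs, define
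\[ t_\sigma = \widehat{\{ \ell(x,y) = \sigma \}} \ \ (\sigma \in \Sigma), \qquad t_\Lt = \widehat{\{ \ell(x',y) = \Lt \}}, \qquad t_\Rt = \widehat{\{ \ell(x,y') = \Rt \}}. \]
Let $g$ consist of the pairs $((z,\nu),u)$ such that $u \in U_0$ and $z$ is an arc in $P$ with both ends in $\alpha(u,\nu)$. Let $k$ consist of the pairs $(u,(z,\nu))$ such that $u \in U_0$ and $z$ is an arc in $Q$ with both ends in $\alpha(u,\nu)$. These relations, like all the others defined below, are unions of types.

Every colour occurs in both $P$ and $Q$. Hence an arc inside $Y$ is both followed and preceded by arcs inside $Y$, and the same holds for $\gamma Y$. This gives~\eqref{E:chain}. For~\eqref{E:start}, it suffices that $gk \wedge t_\Lt \wedge t_\Rt$ be non-empty. This is witnessed by arcs with $\chi(x') = \chi(y') = (0,0)$ and $\chi(x) = \chi(y) = (1,0)$.

The left-hand sides of \eqref{E:border}--\eqref{E:stop} consist of pairs $((z,\nu),(z',\nu))$ from $gk$. For such a pair, the four vertices lie in one set $\gamma Y$. So, for some $i$ and $j$,
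\begin{align*}
\ell(x',y) &= T(i-1,j), & \ell(x,y) &= T(i,j),\\
\ell(x',y') &= T(i-1,j-1), & \ell(x,y') &= T(i,j-1).
\end{align*}
Membership in $\west(\sigma)$ implies $\ell(x',y) = \sigma$, and membership in $\south(\rho)$ implies $\ell(x,y') = \rho$. Membership in $\bar s\, t_\Rt$ implies $\ell(x',y') = \Rt$, and membership in $t_\Lt \bar s$ implies $\ell(x',y') = \Lt$. Therefore \eqref{E:border}, \eqref{E:step}, and~\eqref{E:stop} follow from (T1), (T2), and (T3) respectively.

For~\eqref{E:conv1}, let $b_1$ be the equivalence relation whose classes are the layers and the set $U$. Let $X$ consist of $U_0$ and of all $(z,\nu)$ with $z$ an arc in $P$. Every class meets both $X$ and its complement. Let $c_1$ relate a point of $X$ to all points outside its class, and a point not in $X$ to all points inside its class. Then $b_1 c_1 = \top$. If $(w,w) \in c_1 s b_1$, then the whole cycle lies in one layer, and so $w \notin X$. Thus both the $b_1$-predecessors and the $c_1$-successors of $w$ lie in this layer. This gives $[b_1,s,c_1] \le e$.

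For~\eqref{E:conv2}, we use the selectors $u \in U_1 \cup U_2$. Whenever $\alpha(u,\nu) = (z,z')$, we put $((z',\nu),u)$ into $b_2$ and $(u,(z,\nu))$ into $c_2$. By (A2), in each layer every pair of arcs is selected, so $e \le b_2 c_2$. If $(u,u) \in c_2 s b_2$, then $\alpha(u,\nu) \in N$ for some $\nu$. Hence $u \in U_1$, and $\alpha(u,\nu) \in N$ for {\em every} $\nu$. Now let $((z',\nu),(z,\nu)) \in [b_2,s,c_2]$. Then $(z,z') = \alpha(u,\nu)$ for such a selector $u$, so this pair belongs to $\bar s$.

\vskip 5pt
{\em Step 4: computing the tables.} We need the data (i)--(iii) of Lemma~\ref{Lm:layers}. All items which do not involve $F_0$ are obtained by listing diagrams on at most eight vertices. The orbits on $F_0 \times M$ are the patterns. It remains to compute~(iii) for $F_0$.

So we are given a diagram spanned by two arcs, with some of its vertices marked. We must decide whether it has a colouring in which exactly the marked vertices have finite colours. If both arcs lie in $P$, or both in $Q$, the answer does not involve $T$. It suffices to try finite colours from $\{0,1,2,3\}^2$, since different connected components of the marked part can be given different second coordinates. If one arc lies in $P$ and the other in $Q$, a colouring exists if and only if the labels between marked vertices agree with the corresponding entries of some window of $T$. The set of windows was computed in Step~1.

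The procedures of Steps~1 and~4 terminate for every machine, whether it halts or not. We let $\Bf_\Md$ be the algebra of all sets of types, with the tables they produce.
\end{proof}

\begin{rem}
The layers are there to keep the algebra finite. Two sets from $F_0$ may be positioned relative to each other in infinitely many ways. Two selectors, in contrast, realise all these positions at once, in different layers, so only their kinds can be observed. The price is that a selector is not confined to one layer. This is why reversal takes two stages: \eqref{E:conv1} brings the opposite edge back into its layer, and \eqref{E:conv2} recovers its label.
\end{rem}

\section{Uniform Representations}\label{S:uniform}

The selectors of kinds~1 and~2 above are told apart by their loops. We now show that representations in which this cannot happen have a simple description.

\begin{defi}
A square representation $h$ of a residuated meet-monoid, in the signature $\{\cdot,\BS,\SL,\wedge\}$, is {\em uniform} if, for every point $x$ and every element $a$, we have $(x,x) \in h(a)$ if and only if $\One \le a$.
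\end{defi}

\begin{thm}\label{Th:uniform}
A residuated meet-monoid has a uniform representation if and only if it satisfies
\begin{equation}\label{E:rot}
\One \le ab \ \Longrightarrow\ \One \le ba.
\end{equation}
\end{thm}

The three transitions in the proof are those of Andr\'eka and Mikul\'as~\cite{AM1994}, in the form with unit loops used by Kuznetsov~\cite[Section~3]{Kuz2023}. The new point is that~\eqref{E:rot} can replace antisymmetry.

\begin{proof}
Let $h$ be uniform and $\One \le ab$. A loop splits as $x \ar{a} y \ar{b} x$. Then $y \ar{ba} y$, whence $\One \le ba$.

Conversely, assume~\eqref{E:rot}. A {\em network} is a set $V$ with a reflexive transitive relation $E$ and a labelling $\ell$ of $E$ by elements of the algebra, such that $\ell(x,x) = \One$ and
\[ \ell(x,z) \le \ell(x,y)\,\ell(y,z) \quad \mbox{whenever } (x,y),(y,z) \in E. \]
A transition adds a new vertex $y$ with a loop labelled $\One$, and leaves the old part unchanged. There are three kinds of transitions.
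\begin{enumerate}
\item Given $x$ and $b$, add an edge $(r,y)$ labelled $\ell(r,x)\,b$ for each $(r,x) \in E$.
\item Given $z$ and $c$, add an edge $(y,r)$ labelled $c\,\ell(z,r)$ for each $(z,r) \in E$.
\item Given $(x,z) \in E$ with $\ell(x,z) \le bc$, add both families of edges. Here $x = z$ is allowed.
\end{enumerate}

The result is again a network. To see this, we check the paths of two edges involving $y$. Those containing a loop are trivial. In the others, let $r,r'$ denote old vertices. For a path $r,r',y$, the edge $(r,y)$ exists by transitivity, and $\ell(r,x)\,b \le \ell(r,r')\,\ell(r',x)\,b$. A path $y,r,r'$ is symmetric. The last two possibilities occur only in the third transition. For a path $r,y,r'$, the old edge $(r,r')$ exists, and
\[ \ell(r,r') \le \ell(r,x)\,\ell(x,z)\,\ell(z,r') \le \ell(r,x)\,b\,c\,\ell(z,r') = \ell(r,y)\,\ell(y,r'). \]
For a path $y,r,y$, we have
\[ \One = \ell(x,x) \le \ell(x,z)\,\ell(z,r)\,\ell(r,x) \le b \cdot \bigl( c\,\ell(z,r)\,\ell(r,x) \bigr). \]
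By~\eqref{E:rot}, $\One \le c\,\ell(z,r)\,\ell(r,x)\,b = \ell(y,r)\,\ell(r,y)$, as required.

Start with one vertex and perform countably many rounds. In each round, well-order all transitions applicable to the vertices present at its beginning. Perform them one by one, taking unions at limit stages. In the final network, put
\[ h(a) = \{ (x,y) \in E \mid \ell(x,y) \le a \}. \]
This map preserves meet and satisfies the uniformity condition. It is injective, since every element is the label of some edge. The network inequality gives $h(b) \circ h(c) \subseteq h(bc)$, and the third transition gives the opposite inclusion.

For divisions, $h(a) \circ h(a \BS b) \subseteq h(b)$ yields $h(a \BS b) \subseteq h(a) \BS h(b)$. Now let $(z,r) \in h(a) \BS h(b)$. In a round in which both $z$ and $r$ were present, the second transition was applied to $z$ and $a$. It added a vertex $y$ with $\ell(y,z) = a$. Hence $(y,r) \in h(b)$. Since $r$ was an old vertex at that moment, this means that $(z,r) \in E$ and $a\,\ell(z,r) \le b$. So $(z,r) \in h(a \BS b)$. The other division is symmetric.
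\end{proof}

\begin{cor}
A residuated meet-monoid has a square representation in the signature $\{\cdot,\BS,\SL,\wedge\}$ if it is commutative, or if its unit is the greatest element.
\end{cor}

\begin{proof}
In the first case~\eqref{E:rot} is immediate. In the second, $\One \le ab$ forces $a = b = \One$.
\end{proof}

\begin{rem}
Condition~\eqref{E:rot} also holds whenever $\One \le ab$ implies $\One \le a$ and $\One \le b$. This is the property of the Lindenbaum--Tarski algebra on which the weak completeness proof of~\cite{Kuz2023} relies.
\end{rem}

\section*{Concluding Remarks}

For the Lambek calculus with intersection, passing from relativised to square R-models changes the representation problem from a finitely axiomatised one to an undecidable one. The valid sequents give no hint of this, since they are exactly the theorems of $\LEw$. The whole difference lies in reasoning from hypotheses. Its source is the reflexivity of the unit, which divisions impose even when the unit has no name in the language. Theorem~\ref{Th:uniform} shows that the difficulty disappears when all points are required to have the same loops.

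Corollary~\ref{Cor:calc} concerns finitely many rule schemes in the original language. It does not exclude infinite axiomatisations, or calculi with side conditions or auxiliary syntax. We do not know whether an infinite set of quasi-identities in a bounded number of variables could suffice. It would also be interesting to find finitely axiomatised classes of representable algebras substantially wider than the one given by~\eqref{E:rot}.

\end{document}
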